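# Equidistribution of Husimi Zeroes in Polygonal Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Sinha observed numerically that the Husimi zeroes of pseudo-integrable billiards spread over phase space. We prove that the zeroes become exactly uniform, with one per Planck cell, and we identify the only obstruction. If the angles of a polygon are neither all multiples of $\pi/4$ nor all multiples of $\pi/6$, uniformity holds along *every* sequence of eigenfunctions. In the $\pi/3$ rhombus it holds for all pure rhombus modes, bouncing ball modes included. In an arbitrary polygon it can fail only for states that are exponentially close to finite sums of plane waves. The cause is diffraction at the corners, and no ergodicity is assumed.

## 1. Introduction

Our subject is the set of zeroes of the boundary Husimi function of a polygonal billiard at high energy. Such zeroes encode a quantum state [2]. In billiards they are seen to lie on curves when the motion is integrable and to fill phase space when it is chaotic [3].

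Polygons with rational angles are usually neither integrable nor chaotic. Biswas and Sinha [1] computed the zeroes for several triangles and a rhombus. They found them spread out, even for bouncing ball modes, with some clustering near lines of constant momentum at low genus. The exceptions were the rhombus states inherited from the equilateral triangle.

The rigorous results on such zeroes rest on ergodicity. Nonnenmacher and Voros [4] and Shiffman and Zelditch [5] showed that uniform Husimi densities force uniform zeroes, and Zelditch [6] proved an analogue for Laplace eigenfunctions. Combined with quantum ergodicity of boundary values [7, 8], their argument handles a density-one subsequence in an ergodic billiard. This covers a residual set of polygons [9] and, by a recent preprint [10], irrational triangles. It says nothing about the remaining eigenfunctions, or about rational polygons, which are never ergodic. For rational polygons, almost all eigenfunctions equidistribute in position [11], while concentration in momentum is expected [12]. In every polygon, eigenfunctions keep some mass near the vertices [13]. None of these facts determines the zeroes, and we know of no theorem that does so in a pseudo-integrable billiard.

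Our result covers all simple polygons: *the zeroes are uniformly distributed unless the eigenfunction is exponentially close to a finite sum of plane waves, and for all but a few sets of angles this never happens.* The point is that zeroes respond only to exponentially small values of the Husimi function. We show that a single open region of such values forces every corner to stop diffracting, and that a state which does not diffract is trigonometric.

Section 2 sets up the phase space tools and Section 3 the unfolded billiard. The results are stated in Section 4. Section 5 treats the corners, Section 6 completes the proof, and Section 7 collects the conclusions.

## 2. Phase Space Representations

### 2.1 The Husimi function

Let $P$ be a simple polygon of perimeter $L$. Let $u$ run through a sequence of real Dirichlet eigenfunctions, with $(\Delta+k^2)u=0$, $\|u\|_{L^2(P)}=1$ and $k=1/\hbar\to\infty$. The normal derivative $\psi(s)$ is an $L$-periodic function of arclength. For a fixed squeezing parameter $\sigma>0$, the Bargmann and Husimi functions are

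$$
B(z)=\int_{\mathbb R}\psi(s)\,e^{-k(s-z)^2/2\sigma}\,ds,\qquad H(q,p)=e^{-k\sigma p^2}\,|B(q-i\sigma p)|^2 .
$$

The classical phase space is $(\mathbb R/L\mathbb Z)\times[-1,1]$. We say that the zeroes *equidistribute* if, for every subset $A$ of it whose boundary has zero area,

$$
\#\{\text{zeroes in }A\}=\frac{k}{2\pi}\big(\operatorname{area}(A)+o(1)\big), \tag{1}
$$

counting with multiplicity.

A quantity is *tempered* if it is $O(k^C)$, and *negligible* if it is $O(e^{-ck})$ for some $c>0$. "Near a point" means uniformly on a neighbourhood independent of $k$. By interior estimates, a negligible solution of the Helmholtz equation has negligible derivatives.

Elliptic regularity in polygons [14] gives $\|u\|_{H^{3/2+\epsilon}}=O(k^2)$ for some $\epsilon>0$. Hence $u$ and $\nabla u$ have tempered $L^2$ norms on segments, including the sides. At distance $r$ from a vertex of angle $\alpha$, and for fixed $k$, we have $\nabla u=O(r^{\pi/\alpha-1})$.

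The first lemma is the argument of [4, 5].

**Lemma 1.** *If the zeroes do not equidistribute, then along a subsequence $H$ is negligible near a point $(q_0,p_0)$, with $|p_0|<1$ and $q_0$ interior to a side.*

*Proof.* The function $V=k^{-1}\log|B|$ is subharmonic, and $V\le\sigma p^2/2+o(1)$. The measure $k\Delta V/2\pi$ counts the zeroes. By [15, Theorem 4.1.9], after passing to a subsequence, either $V\to-\infty$ locally uniformly or $V$ converges in $L^1_{\rm loc}$ to a subharmonic $V_\infty$. In the second case $\limsup\sup_EV\le\sup_EV_\infty$ for compact $E$.

So $H$ is negligible on an open subset of $|p|<1$ unless $V_\infty=\sigma p^2/2$ throughout that strip. In that case $\Delta V_\infty/2\pi$ equals $dq\,dp/2\pi$ in the strip. It gives no mass to the lines $p=\pm1$: the $q$-average of $V_\infty$ is convex, is at most $\sigma p^2/2$, and equals this on $(-1,1)$, so it is differentiable at $\pm1$. Thus (1) holds along the subsequence. ∎

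### 2.2 Waves and dark lines

We often use the two-constants theorem. Holomorphic functions that are tempered on a fixed plane domain, and negligible on a fixed arc in it or on its boundary, are negligible on compact subsets. The resulting rate depends only on the geometry and the given rate.

Write $\omega_\theta=(\cos\theta,\sin\theta)$. A *wave* is a sequence of functions

$$
U(x)=\int_0^{2\pi}f(\phi)\,e^{ikx\cdot\omega_\phi}\,d\phi
$$

whose density $f$ has tempered $L^1$ norm. It is entire on $\mathbb C^2$. Put

$$
\widehat U(y,\theta)=e^{-k}U(y-i\omega_\theta)=\int f(\phi)\,e^{k(\cos(\phi-\theta)-1)}e^{iky\cdot\omega_\phi}\,d\phi .
$$

The oriented line through $y\in\mathbb R^2$ with direction $\theta$ is *dark* for $U$ if $\widehat U$ is negligible near $(y,\theta)$. This is a concrete description of the complement of the analytic microsupport [16].

**Lemma 2.**

*(a) Darkness does not depend on the choice of $y$ on the line. It is equivalent to $e^{-k}U$ being negligible near $y-i\omega_\theta$ in $\mathbb C^2$. Dark lines form an open set.*

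*(b) $U$ is negligible near $y$ if and only if every line through $y$ is dark.*

*(c) A tempered Helmholtz solution on a disc of radius $4r$ differs negligibly from a wave on the concentric disc of radius $r$.*

*Proof.* For real $(y',\theta')$ near $(y,\theta)$, the function $h(z)=e^{-ikz}U(y'+z\omega_{\theta'})$ is tempered in $\operatorname{Im}z\le0$. If the line is dark, $h$ is negligible on a segment of $\operatorname{Im}z=-1$, and hence on compact subsets of the lower half-plane. For real $a$, the points $y'+z\omega_{\theta'}$ with $z$ near $a-i$ fill a neighbourhood of $y+a\omega_\theta-i\omega_\theta$. This proves (a).

If $U$ is negligible near $y$, then $h$ is negligible on a real segment, and the same argument shows that the line is dark. The converse follows from compactness of the circle and the identity

$$
2\pi I_0(k)\,U(y)=\int_0^{2\pi} U(y-i\omega_\theta)\,d\theta,\qquad I_0(k)\ge ce^k/\sqrt k .
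$$

For (c), expand the solution as $\sum a_nJ_n(k\rho)e^{in\phi}$. For $|n|\le2kr$, take the Wronskian with $Y_n(k\rho)$ at $\rho=3r$, where $Y_n$ and $Y_n'$ are bounded. This shows that $a_n$ is tempered, so these terms form a wave. For $|n|>2kr$, Bessel's equation shows that $|J_n(k\rho)|\rho^{-|n|/2}$ increases on $\rho\le3r/2$. The remaining terms are therefore bounded on $\rho\le r$ by a tempered multiple of $(2/3)^{|n|/2}$. ∎

Let $\gamma$ be a path with right-hand unit normal $n$, and let $u$ be a solution with tempered Cauchy data on $\gamma$. As in the global relation of [17], set

$$
c_\gamma(\theta)=\int_\gamma\big(\partial_nu+ik(n\cdot\omega_\theta)u\big)\,e^{-ikx\cdot\omega_\theta}\,ds .
$$

Let $U_\gamma[u]$ be the wave with density $c_\gamma/4\pi i$. By Green's identity it is unchanged when $\gamma$ is deformed with fixed ends.

**Lemma 3.** *(a) A line that misses $\gamma$ is dark for $U_\gamma[u]$.*

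*(b) If $U$ is a wave and $\gamma$ runs from the right of a line to its left, then that line is dark for $U_\gamma[U]-U$.*

*Proof.* Let the line pass through $y$ with direction $\theta_1$. In $\widehat U_\gamma(y,\theta_1)$, a point $x\in\gamma$ enters through the kernel

$$
e^{k(\cos(\theta-\theta_1)-1)+ik(y-x)\cdot\omega_\theta}, \tag{2}
$$

integrated over $\theta$. At $\theta=\beta+i\eta$ the kernel has modulus

$$
\exp k\big[\cos(\beta-\theta_1)\cosh\eta-1+(x-y)\cdot\omega_{\beta+\pi/2}\sinh\eta\big].
$$

This is negligible for a small fixed $\eta>0$ when $x$ lies to the right of the line, and for a small fixed $\eta<0$ when $x$ lies to the left. The bound persists under small changes of $(y,\theta_1)$. Shifting the contour proves (a).

For (b) it suffices to treat $U=e^{ikx\cdot\omega_\phi}$, uniformly in $\phi$. If $\gamma$ runs from $a$ to $b$, the integrand is an exact derivative and

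$$
c_\gamma(\theta)=\cot\frac{\phi-\theta}{2}\,\Big[e^{ikx\cdot(\omega_\phi-\omega_\theta)}\Big]_{x=a}^{x=b}.
$$

Shift to $\operatorname{Im}\theta=\eta>0$, where the term from $a$ is negligible. Then move the term from $b$ to $\operatorname{Im}\theta=-\eta$, where it is negligible. The pole at $\theta=\phi$ contributes exactly $\widehat U(y,\theta_1)$. ∎

By subdividing $\gamma$ we obtain the form used below. If $\gamma$ crosses a line finitely often, then up to a wave that is dark on the line, $U_\gamma[u]$ is the signed sum of the waves approximating $u$ at the crossings.

We also need a variant of an estimate of Burq and Zworski [18]. Let $\|\cdot\|_I$ denote the $L^2$ norm on the cylinder $(\mathbb R/T\mathbb Z)\times I$.

**Lemma 4.** *Let $J_0$ and $J'$ be open intervals with closures in a bounded open interval $J$. For all smooth $v$, all $k$ and all $M\ge1$,*

$$
\|v\|_{J'}\le Ce^{CM}\big(\|v\|_{J_0}+\|(\Delta+k^2)v\|_J\big)+Ce^{-cM}\|v\|_J ,
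$$

*where $c$ and $C$ depend only on the intervals.*

*Proof.* By Plancherel's theorem it is enough to treat $y''+\lambda y=b$ on $J$, uniformly in real $\lambda$.

If $\lambda\ge-M^2$, Duhamel's formula gives a particular solution of norm at most $Ce^{CM}\|b\|$. The homogeneous solutions are explicit and satisfy $\|y\|_J\le Ce^{CM}\|y\|_{J_0}$.

If $\lambda=-\kappa^2<-M^2$, convolution with $-e^{-\kappa|s|}/2\kappa$ gives a particular solution of norm at most $\|b\|$. The homogeneous solutions now satisfy $\|y\|_{J'}\le Ce^{-c\kappa}\|y\|_J$. ∎

## 3. Polygonal Billiards and their Unfolding

Let $\Gamma$ be the group of plane isometries generated by the reflections $r_j$ in the lines containing the sides. Let $\Gamma^+$ be its orientation-preserving subgroup and $\Lambda$ its subgroup of translations.

Take one copy $gP$ for each $g\in\Gamma$, and glue $gP$ to $gr_jP$ along the $j$th side. This gives a connected surface $\overline Z$ with a projection $\mathrm{pr}$ onto the plane. Removing the vertices leaves a flat surface $Z$, on which billiard trajectories are straight lines. The eigenfunction extends to $Z$ by the rule $u\circ g=\det(g)\,u$. The compact quotient $X=\overline Z/\Gamma^+$ is the double of $P$.

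Suppose that $P$ is rational, and let $N$ be the least common denominator of its angles divided by $\pi$. Then $\Gamma/\Lambda$ is dihedral of order $2N$, and $\overline Z/\Lambda$ is the usual compact invariant surface. The group $\Lambda$ is finitely generated. It contains a lattice because the copies of $P$ cover the plane.

If $\Gamma$ is discrete, $P$ is called *almost integrable*. In that case a *regular mode* is a trigonometric Helmholtz solution that is odd under $\Gamma$. It vanishes on the sides, so it is an eigenfunction of $P$. A *pure mode* is an eigenfunction orthogonal to all regular modes. In the $\pi/3$ rhombus, the regular modes are odd about the short diagonal and the pure modes are even, in agreement with the terminology of [1].

Call $(x,\theta)\in Z\times S^1$ *dark* if the line through $\mathrm{pr}\,x$ with direction $\theta$ is dark for a wave approximating $u$ near $x$. By Lemma 2 this is well defined, and the dark set is open and invariant under the flow. It is also invariant under $\Gamma$ and, since $u$ is real, under $\theta\mapsto\theta+\pi$. We denote its complement by $K$.

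**Lemma 5.** *If $H$ is negligible near $(q_0,p_0)$, with $|p_0|<1$ and $q_0$ interior to a side $S$, then the dark set is not empty.*

*Proof.* Place $S$ on the first axis, and put $y_0=(q_0,0)$ and $p_0=\cos\theta_0$. Since $u=0$ on $S$, we have $c_S(\theta)=\pm\int_S\psi(s)e^{-iks\cos\theta}ds$. For complex $z$, let $W_z$ be the superposition of plane waves with density $c_S(\theta)e^{-kz(\cos\theta-p_0)^2/2}$. For $z>0$ this density equals $\pm\int_{\mathbb R}\psi_z(s)e^{-iks\cos\theta}ds$, where

$$
\psi_z(s)=\sqrt{\frac{k}{2\pi z}}\int_S\psi(s')\,e^{-k(s-s')^2/2z+ikp_0(s-s')}\,ds' .
$$

By hypothesis $\psi_\sigma$ is negligible near $q_0$. So is $\psi_z$ for $\sigma\le z\le\sigma+1$, being a further Gaussian convolution, and it has Gaussian tails outside $S$. The $\theta$-integral of (2) is negligible when $x=(s,0)$ is away from $y_0$ and $(y,\theta_1)$ is near $(y_0,\theta_0)$. Hence $\widehat W_z$ is negligible near $(y_0,\theta_0)$, uniformly for these $z$.

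Next, $(\cos\theta-p_0)^2/2\le1-\cos(\theta-\theta_0)$. Therefore $|\widehat W_z(y,\theta_1)|$ is at most a tempered multiple of $e^{k|\theta_1-\theta_0|}$ when $\operatorname{Re}z\ge-1$. The two-constants theorem in $z$ shows that $\widehat W_0$ is negligible on a smaller neighbourhood of $(y_0,\theta_0)$. Since $W_0=4\pi i\,U_S[u]$, Lemma 3 shows that $(y_0,\theta_0)$ is dark. ∎

## 4. Husimi Zeroes in Polygons: the Theorems

**Theorem 1.** *Let $P$ be a simple polygon and let $\sigma>0$.*

*(a) If the angles of $P$ are neither all multiples of $\pi/4$ nor all multiples of $\pi/6$, the zeroes equidistribute along every sequence of eigenfunctions.*

*(b) If $P$ is almost integrable, they equidistribute along every sequence of pure modes. They fail to do so along some sequences of regular modes.*

*(c) If $P$ is not almost integrable, they equidistribute along a density-one subsequence of any real orthonormal eigenbasis. If in addition the vertices have algebraic coordinates, they equidistribute along every sequence.*

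Part (a) includes every irrational polygon and all the non-integrable triangles studied in [1]. Part (b) includes the $\pi/3$ rhombus. All three parts follow from one rigidity statement.

**Theorem 2.** *Suppose that the dark set of a sequence of eigenfunctions is not empty. Then $P$ is rational. Moreover, given a lattice $\Lambda_0\subset\Lambda$, there are $\Lambda_0$-periodic trigonometric polynomials $Q=\sum a_\xi e^{i\xi\cdot x}$ such that:*

*(i) $\|u-Q\|_{L^2(P)}$ is negligible;*

*(ii) $Q\circ g-\det(g)\,Q$ is negligible in $L^2_{\rm loc}$ for each $g\in\Gamma$;*

*(iii) $|\xi|-k$ and $e^{i\xi\cdot t}-1$ are negligible for each $t\in\Lambda$, uniformly over the frequencies $\xi$ of $Q$.*

*Proof of Theorem 1.* By Lemmas 1 and 5, a failure of equidistribution yields a subsequence to which Theorem 2 applies. We use Liouville's inequality: a nonzero combination of fixed algebraic numbers, with integer coefficients of size $O(k)$, has modulus at least $k^{-C}$.

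(a) The polygon must be rational, with $N\notin\{1,2,3,4,6\}$. So $\beta=2\cos(2\pi/N)$ is algebraic and irrational. If $R$ is the rotation by $2\pi/N$ and $t\in\Lambda_0$, then $\beta t=Rt+R^{-1}t\in\Lambda$. By (i), $Q$ has some frequency $\xi$. The number $m=\xi\cdot t/2\pi$ is an integer of size $O(k)$, and by (iii) $\beta m$ is negligibly close to an integer. Hence $m=0$. Applying this to a basis of $\Lambda_0$ gives $\xi=0$, contrary to (iii).

(b) Take $\Lambda_0=\Lambda$ and let

$$
Q'=\frac1{2N}\sum_{g\in\Gamma/\Lambda}\det(g)\,Q\circ g .
$$

This is a sum of regular modes, so it is orthogonal to a pure mode $u$. By (i) and (ii) it is also negligibly close to $u$, which is impossible.

For the second assertion take a nonzero real or imaginary part of $\sum_{\Gamma/\Lambda}\det(g)e^{i\xi\cdot gx}$. Here $\xi$ lies in the dual lattice and $\xi/|\xi|$ tends to a generic direction. On a side, $\psi$ is a sum of boundedly many exponentials $e^{ikp_ms}$, with comparable coefficients and distinct limits of the $p_m$ in $(-1,1)$. When $q$ is near the midpoint of the side and $p$ is near $p_m$, one term dominates $B$. A fixed open set is therefore free of zeroes.

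(c) By (a) we may assume that $P$ is rational. Then $\Lambda$ is not discrete, so some $t\in\Lambda$ lies outside the rational span of $\Lambda_0$. Let $\mathcal V_\kappa\subset L^2(P)$ be spanned by the $\Lambda_0$-periodic exponentials with

$$
|\xi|\le\kappa+1,\qquad |e^{i\xi\cdot t}-1|\le(1+|\xi|)^{-1}.
$$

Weyl's equidistribution theorem gives $\dim\mathcal V_\kappa=o(\kappa^2)$. Discard each basis element whose projection on $\mathcal V_k$ has norm at least $1/2$. By Bessel's inequality, at most $4\dim\mathcal V_\kappa$ elements with $k\le\kappa$ are discarded, and by Weyl's law they have density zero. No subsequence of the remaining elements can satisfy (i) and (iii).

If the vertices are algebraic, Liouville's inequality turns (iii) into $e^{i\xi\cdot t}=1$ for a finite set of generators of $\Lambda$. So $Q'$ is again defined, odd under $\Gamma$, and negligibly close to $u$. The closure of $\Lambda$ contains a line, and $Q'$ is constant in that direction. It also vanishes on the line containing a side transverse to that direction. Hence $Q'=0$, a contradiction. ∎

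## 5. Diffraction at the Corners

Fix $r_0$ small compared with the distances between each vertex and the sides not containing it. At a vertex of angle $\alpha$, placed at the origin, use polar coordinates with $0<r\le r_0$ and $\phi\in\mathbb R$. The function $u$ has period $2\alpha$ in $\phi$. Its failure to be single-valued in the plane is measured by

$$
w(r,\phi)=u(r,\phi+2\pi)-u(r,\phi).
$$

We say that *the ray $\phi$ is dark* if the radial trajectory at polar angle $\phi$ is dark.

### 5.1 Two dark rays

**Lemma 6.** *Suppose that the rays $\phi_0$ and $\phi_0+\pi$ are dark. Then for some $\delta_0>0$:*

*(i) $w$ is negligible near every point with $0<r<\delta_0$;*

*(ii) for every $\phi$, the ray $\phi$ is dark if and only if the ray $\phi+\pi$ is dark.*

We call such a vertex *transparent*. The central step in the proof is a one-sided uniqueness argument of Holmgren type (compare [16]).

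*Proof.* Let $\ell_\theta$ be the line through the origin with direction $\theta$. Let $R_\phi$ be the radial segment from $0$ to $r_0$, and set $D_\phi=U_{R_\phi}[w]$. Small arcs around the vertex contribute nothing in the limit, so Green's identity gives

$$
D_\phi=U_{\mathrm{arc}(\phi,\phi+2\pi)}[u],\qquad D_{\phi'}-D_\phi=U_{\mathrm{arc}(\phi,\phi')}[w], \tag{3}
$$

with arcs on the circle $r=r_0$. Let $\Theta$ be the set of real $\theta$ such that $\ell_\theta$ is dark for $D_\phi$, where $\phi\in(\theta,\theta+\pi)$. By (3) and Lemma 3(a), the choice of $\phi$ is immaterial. The first arc in (3) crosses $\ell_\theta$ on the rays $\theta+\pi$ and $\theta+2\pi$. Hence $\theta_0=\phi_0-\pi$ belongs to $\Theta$.

We show that $\theta_0\in\Theta$ and $|\theta_1-\theta_0|<\pi$ imply $\theta_1\in\Theta$. Choose $\phi$ and a compact interval $I\subset(\phi-\pi,\phi)$ with $\theta_0$ and $\theta_1$ in its interior. Let $f$ be the density of $D_\phi$. It is entire, and it is an integral of the exponentials $e^{-ikr\cos(\theta-\phi)}$ over $0<r<r_0$. So it is bounded by a tempered multiple of $e^{kr_0|\sinh\operatorname{Im}\theta|}$ near the real axis. It is tempered there when $\operatorname{Re}\theta\in(\phi-\pi,\phi)$ and $\operatorname{Im}\theta\le0$.

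For $z$ near $-i$, consider the entire function

$$
h(\theta)=e^{-ikz}D_\phi(z\omega_\theta)=\int f(\theta')\,e^{ikz(\cos(\theta'-\theta)-1)}\,d\theta'=\int f(\theta+\beta)\,e^{ikz(\cos\beta-1)}\,d\beta .
$$

The first integral gives

$$
\log|h|\le C\log k+Ck(\operatorname{Im}\theta)^2 \tag{4}
$$

near the real axis. The second shows that $h$ is tempered on a rectangle $\operatorname{Re}\theta\in I$, $-\eta_0\le\operatorname{Im}\theta\le0$. Indeed, $f(\theta+\beta)$ is tempered for small $\beta$. For the other $\beta$, the factor $e^{-k(1-\cos\beta)/2}$ dominates if $\eta_0$ is small.

Now $h$ is negligible on a real segment around $\theta_0$. By Hopf's lemma, the harmonic measure of this segment in the rectangle is at least $c|\operatorname{Im}\theta|$ near $\theta_1$. Thus

$$
\log|h|\le C\log k-ck|\operatorname{Im}\theta|
$$

just below the axis near $\theta_1$, while (4) holds above it. Poisson's inequality on a disc of radius $\epsilon$ about $\theta_1$ gives

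$$
\log|h|\le C\log k-c'k\epsilon+C'k\epsilon^2\qquad\text{for }|\theta-\theta_1|<\epsilon/2 .
$$

For small $\epsilon$ this makes $h$ negligible near $\theta_1$, uniformly in $z$. The map $(z,\theta)\mapsto z\omega_\theta$ is locally biholomorphic, so $\theta_1\in\Theta$. It follows that $\Theta=\mathbb R$.

The first identity in (3) and Lemma 3 now give (ii). Since $w$ is real, darkness for $D_\phi$ does not depend on the orientation of a line. So $\ell_\theta$ is dark for both $D_{\theta+\pi/2}$ and $D_{\theta-\pi/2}$. By the second identity in (3), $w$ is dark along every ray. By openness and periodicity in $\phi$, it is dark along every trajectory passing within some distance $\delta_0$ of the vertex. Lemma 2(b) gives (i). ∎

### 5.2 One dark ray

**Lemma 7.** *A vertex with one dark ray is transparent.*

*Proof.* We work in the phase space of $X$, which has finite volume. By openness there are a short interval $I$ and a number $\epsilon_0>0$ such that, for $\phi\in I$, the incoming ray $\phi$ and all parallel trajectories within $\epsilon_0$ of it are dark. Let $s_\phi$ be the outgoing trajectory along the ray $\phi+\pi$. The parallel trajectories that pass the vertex on one side continue as a dark strip along the right of $s_\phi$.

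Suppose that no $s_\phi$ with $\phi\in I$ is dark. Discard the countably many that end at a vertex. For small $\epsilon<\epsilon_0$, extend the open strip of width $\epsilon$ along $s_\phi$ until it first meets a vertex. The whole strip is dark.

A phase space point in one of these strips determines both $\phi$ and its own position in the strip. To recover them, move perpendicularly to the left until the first point that is not dark, which lies on $s_\phi$. Then follow that trajectory back to its vertex. The strips are therefore embedded and disjoint in phase space. Since the volume is finite, almost all of them have finite length.

For such a $\phi$, consider the ray that arrives within the strip at the terminal vertex, taking the vertex nearest to $s_\phi$ in case of a tie. This ray determines $\phi$ in the same way. The map from $\phi$ to this ray is thus injective, and on each of countably many pieces it is a translation of the angle. Its image therefore has measure $|I|$.

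The image lies in the set $E_\epsilon$ of dark rays that have a non-dark parallel trajectory within $\epsilon$, measured at distance $r_0/2$ from their vertex. The rays of $X$ have finite total angle, and by openness $E_\epsilon$ decreases to the empty set as $\epsilon\to0$. This is a contradiction. So some $s_\phi$ is dark, and Lemma 6 applies. ∎

### 5.3 All corners are transparent

The next identity is the flat case of one due to Guillemin and Kazhdan [19]. Forni and Moll [20] proved the closely related fact that regular invariant functions on a flat surface are constant along the horizontal foliation.

**Lemma 8.** *Let a function or measure on $Z\times S^1$ be invariant under $\Gamma^+$ and under the flow. Suppose that its angular Fourier coefficients $F_n(x)$ are bounded and Lipschitz. Then*

$$
\int_X|\nabla F_n|^2=\int_X|\nabla F_{n+2}|^2 .
$$

*Proof.* The flow is generated by $e^{i\theta}\partial+e^{-i\theta}\bar\partial$, so $\partial F_n+\bar\partial F_{n+2}=0$. The group $\Gamma^+$ multiplies $F_n$ by constants of modulus one. Hence the bounded form $F_n\,d\overline{F_n}$ descends to $X$. Stokes' theorem, applied outside shrinking discs around the vertices, gives $\int_X|\partial F_n|^2=\int_X|\bar\partial F_n|^2$. The claim follows. ∎

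**Proposition 9.** *Suppose that the dark set is not empty. Then there is $\delta>0$ such that each $x\in\overline Z$ has a wave $U_x$ for which $u-U_x\circ\mathrm{pr}$ is negligible in $L^2$ on the ball $B(x,4\delta)$, within each copy of $P$. At a vertex whose angle is an irrational multiple of $\pi$, one may take $U_x=0$.*

*Proof.* By Lemma 7, each vertex either is transparent or has all its rays in $K$. Let $K_\theta=\{x:(x,\theta)\in K\}$. For small $\epsilon$, put

$$
d(x,\theta)=\min\big(\epsilon,\operatorname{dist}_Z(x,K_\theta)\big).
$$

This function is $\Gamma^+$-invariant, $1$-Lipschitz in $x$, and positive exactly on the dark set. It is also constant along trajectories, because locally it is a truncated distance to a union of chords parallel to $\omega_\theta$. There are three cases.

- Away from the vertices this follows from the invariance of $K$.
- Near a transparent vertex, Lemma 6 shows that $K_\theta$ is the preimage of a union of such chords in a plane disc.
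- Near any other vertex, $x$ lies in a half-disc whose diameter consists of two rays of $K_\theta$. The distance can be computed within that half-disc.

By Parseval's identity, the Fourier coefficients of $d$ satisfy $\sum_n\int_X|\nabla F_n|^2<\infty$. By Lemma 8 every term vanishes. So $d(\cdot,\theta)$ is constant on $Z$ for almost every $\theta$. Since $d>0$ on an open set, some $K_{\theta_0}$ is empty. Every vertex therefore has a dark ray and is transparent.

Consider a vertex with $\alpha=\pi m/n$ in lowest terms. Let $u_0$ be the average of $u(r,\phi+2\pi j)$ over $0\le j<m$. This keeps exactly the terms of integer order in the Fourier–Bessel sine series of $u$. So $u_0$ is a solution on a plane disc, and it vanishes on the two sides. By transparency, $v=u-u_0$ is negligible near each point with $0<r<\delta_0$.

Now consider an irrational vertex. In $r<\delta_0$ the set $K$ is invariant under simultaneous rotation of $\phi$ and $\theta$ by $2\alpha$ and by $2\pi$. Being closed, it is invariant under all such rotations. As $K_{\theta_0}$ is empty, $K$ is empty there. So the same conclusion holds with $u_0=0$.

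In both cases, Rellich's identity on the sector $r<\rho$, with $\rho<\delta_0$, reads

$$
2k^2\int_{r<\rho}v^2=\rho\int_{r=\rho}\big(v_r^2-\rho^{-2}v_\phi^2+k^2v^2\big)\,ds .
$$

Thus $v$ is negligible in $L^2$ up to the vertex. Apply Lemma 2(c) to $u_0$ near the vertices and to $u$ elsewhere. ∎

We may use $\det(g)\,U_x\circ g^{-1}$ as $U_{gx}$. By compactness of $X$, finitely many waves and their images under $\Gamma$ suffice. These local models are compatible:

**(C)** If $\operatorname{dist}(x,x')<\delta$, then $U_x-U_{x'}$ is negligible near each point of the plane disc of radius $3\delta$ about $\mathrm{pr}\,x$.

## 6. From Transparent Corners to Plane Waves

We now prove Theorem 2, using the waves of Proposition 9.

### 6.1 Irrational polygons

Suppose that $P$ has an irrational angle. We shall reach a contradiction.

Each $U_x$ is bounded in $L^2$ on its disc. Along a subsequence it has a semiclassical measure $\mu_x$ on the disc times $S^1$. This measure is positive and invariant under the flow, and it projects to the weak limit of $|U_x|^2$ [21, Chapter 5]. The measures agree on overlaps by (C). They are not all zero, since $\|u\|=1$.

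Let $\chi$ be smooth and radial, positive on $|y|<\delta$ and zero elsewhere. Define measures on the circle by

$$
m(x)=\int\chi(y-\mathrm{pr}\,x)\,\mu_x(dy,\cdot).
$$

Locally $m$ is a smooth function of $\mathrm{pr}\,x$, and $m$ and $\nabla m$ are uniformly bounded in total variation. Lemma 8 applies to it.

The total mass $F_0$ vanishes near the irrational vertices, but not identically. Hence $\int_X|\nabla F_{2n}|^2$ is a positive constant. By Wiener's theorem, the Cesàro means of the squared moduli of the Fourier coefficients of a measure without atoms tend to zero. By dominated convergence, $\nabla m(x)$ must therefore have an atom for some $x$. Rotate the plane so that this atom is at $\theta=0$, and put

$$
F(x)=m(x)(\{0\}).
$$

The function $F$ is smooth, Lipschitz, $\Lambda$-invariant and constant along horizontal trajectories. It vanishes near the irrational vertices, but not identically. It is integrable on $Z/\Lambda$, because distinct cosets of $\Lambda$ in $\Gamma^+$ have distinct rotation parts, so that

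$$
\sum_{g\in\Gamma^+/\Lambda}F(gx)\le m(x)(S^1).
$$

Let $x_0\in Z$ be a boundary point of $\{F>0\}$. By Sard's theorem we can choose $x_1$ within $\delta$ of $x_0$ so that $a=F(x_1)>0$ is a regular value, not attained at any vertex. Since $F$ is Lipschitz and integrable, the set $\{F=a\}$ is totally bounded in $\overline Z/\Lambda$. It is thus a compact one-dimensional manifold made of horizontal trajectories. In particular, the trajectory through $x_1$ closes up after some length $T$.

Measure heights from $x_1$. Glue the waves $U_x$ along this closed trajectory, using a partition of unity in the horizontal variable. By (C) we obtain an $L^2$-bounded function $v$ on $(\mathbb R/T\mathbb Z)\times J$, where $J=(-2\delta,2\delta)$, such that $(\Delta+k^2)v$ is negligible. Its semiclassical measure agrees locally with the $\mu_x$.

The part of this measure with $\theta=0$ is invariant under horizontal translation. It gives positive mass to the heights in $J'=(-\delta,\delta)$, since $F(x_1)>0$. It gives no mass to the closure of a small interval $J_0$ around the height of $x_0$, since $F(x_0)=0$.

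As in [13], we isolate this direction with a Fourier multiplier. Let $b$ be a bump function with $0\le b\le1$ and $b(0)=1$, and set

$$
v_\eta=b\big((-ik^{-1}\partial_1-1)/\eta\big)\,v .
$$

Let $k\to\infty$ and then $\eta\to0$. The norm $\|v_\eta\|_{J_0}$ tends to zero, $\|v_\eta\|_{J'}$ stays bounded below, and $\|v_\eta\|_J$ stays bounded. This contradicts Lemma 4 for large fixed $M$. Hence $P$ is rational.

### 6.2 Rational polygons

It remains to show that the local models fit together into a single function on the plane. Exponential smallness has no unique continuation property in general, as a Gaussian beam shows. Recurrence supplies one here. The idea is related to Imanishi's theorem on foliations without holonomy [22].

Fix an arbitrary direction and call it horizontal. We label its lines by their height, and write $\tau_tG(x)=G(x-t)$.

**Lemma 10.** *Let $G$ be a wave, and let $t\ne0$ have vertical component $s$. Suppose that $(1-\tau_t)G$ is dark at all heights in an open interval $J$, and that $G$ is dark on an open subinterval of length greater than $|s|$. Then $G$ is dark throughout $J$.*

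*Proof.* For $\nu\in J$, the wave $G$ is dark at height $\nu$ if and only if it is dark at height $\nu-s$. This settles the case $s\ne0$.

Let $s=0$, and shrink the intervals slightly. For $\theta$ near the horizontal direction, $\widehat G(\cdot,\theta)$ is a tempered solution. On bounded horizontal ranges, it is $t$-periodic up to a negligible error at the heights in $J$, and it is negligible at the heights in the subinterval.

Choose a compactly supported function $\chi$ of the horizontal variable with $\sum_n\tau_t^n\chi=1$. Then

$$
v=\sum_n\tau_t^n\big(\chi\,\widehat G(\cdot,\theta)\big)
$$

is periodic. On a period it differs negligibly from $\widehat G(\cdot,\theta)$, together with two derivatives. Apply Lemma 4 with $M=\epsilon k$ and $\epsilon$ small. It shows that $\widehat G(\cdot,\theta)$ is negligible at the heights in any $J'\Subset J$, uniformly in $\theta$. ∎

**Recurrence.** Fix $x\in\overline Z$ and a small $\eta>0$. By Poincaré recurrence on the compact surface $\overline Z/\Lambda$, some horizontal segment joins a point $x'\in B(x,\eta)$ to a point $x''\in B(tx,\eta)$, with $t\in\Lambda\setminus\{0\}$. The vertical component of $t$ is less than $2\eta$ in modulus.

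Applying (C) in short steps along the segment shows that $U_{x'}-U_{x''}$ is dark at all heights within $3\delta$ of the segment. Two more applications of (C), together with $U_{tx}=\tau_tU_x$, give

$$
(1-\tau_t)U_x\ \text{ is dark at all heights within }2\delta\text{ of the height of }x. \tag{5}
$$

**Unique continuation.** Let $x$ and $x'$ be any two points of height $0$. Suppose that $G=U_x-U_{x'}$ is dark at one height in $(-\delta,\delta)$, and hence on an interval $J_0\subset(-\delta,\delta)$. Choose $t$ and $t'$ satisfying (5) for $x$ and $x'$, with $4\eta<|J_0|$.

Then $(1-\tau_t)(1-\tau_{t'})G$ is dark on $(-\delta,\delta)$. Also $(1-\tau_{t'})G$ is dark on a subinterval of $J_0$ longer than $2\eta$. Apply Lemma 10 first to $(1-\tau_{t'})G$ and then to $G$. It follows that $G$ is dark on all of $(-\delta,\delta)$.

**Single-valuedness.** A *vertical line* in $\overline Z$ is a path $y(\nu)$, $\nu\in\mathbb R$, that projects to a vertical line and is parametrized by height. It is continued arbitrarily through vertices. Every point lies on one. Say that two vertical lines *agree at $\nu$* if $U_{y(\nu)}-U_{y'(\nu)}$ is dark at height $\nu$.

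The set of such $\nu$ is open by (C). It is closed by (C) and unique continuation. So two vertical lines that agree at one height agree at all heights. By (C), this is the case for lines passing within $\delta/2$ of each other. Since $\overline Z$ is connected, all vertical lines agree.

Now let $x,x'\in\overline Z$ be arbitrary, and let $y\in\mathbb R^2$ lie within $\delta$ of both projections. Move $x$ and $x'$ vertically to the height of $y$ and use (C). We find that $U_x-U_{x'}$ is dark on the horizontal line through $y$. The direction called horizontal was arbitrary, so Lemma 2(b) gives

$$
U_x-U_{x'}\ \text{ is negligible near }y. \tag{6}
$$

**The plane waves.** Take a $\Lambda_0$-periodic partition of unity subordinate to discs of radius $\delta$ about points $\mathrm{pr}\,x$. Use it to glue the $U_x$ into a smooth $\Lambda_0$-periodic function $\widetilde U$ on the plane. By (6), $\widetilde U$ differs negligibly from $U_x$, with derivatives, near each point within $\delta$ of $\mathrm{pr}\,x$, for every $x\in\overline Z$.

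Consequently $(\Delta+k^2)\widetilde U$ and $\widetilde U\circ g-\det(g)\widetilde U$ are negligible on compact sets, for each $g\in\Gamma$. By Proposition 9, $\|u-\widetilde U\|_{L^2(P)}$ is negligible as well.

Let $a_\xi$ be the Fourier coefficients of $\widetilde U$, and let $t_1,\dots,t_r$ generate $\Lambda$. Parseval's identity gives, for some $c>0$ and all large $k$,

$$
\sum_\xi|a_\xi|^2\Big(\big(|\xi|^2-k^2\big)^2+\sum_{i}|e^{i\xi\cdot t_i}-1|^2\Big)\le e^{-4ck}.
$$

Let $Q$ consist of the terms for which the large bracket is at most $e^{-2ck}$. The omitted terms have $\ell^2$ norm at most $e^{-ck}$. So $Q$ satisfies (i), (ii) and (iii), and Theorem 2 is proved. ∎

## 7. Conclusions

We have determined the leading-order distribution of Husimi zeroes in the classical phase space of a polygonal billiard.

- Unless the angles are all multiples of $\pi/4$ or all multiples of $\pi/6$, every sequence of eigenfunctions obeys the uniform law (1). In particular, the number of zeroes with $|p|\le1$ is asymptotic to $kL/\pi$.

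- In almost integrable polygons the law holds for all pure modes, bouncing ball modes included, and it can fail for regular modes. This proves the distinction observed in [1] for the $\pi/3$ rhombus.

- Whenever the law holds, strips of shrinking width around finitely many lines $p=\mathrm{const}$ contain a vanishing fraction of the zeroes. The clustering reported in [1] is therefore not a leading-order effect. The law is also the same for every fixed squeezing parameter.

- For the remaining polygons, uniformity holds for all eigenfunctions when the vertices are algebraic, and for almost all eigenfunctions in every case. Any exception is exponentially close to a trigonometric polynomial.

- The proof gives no rate of convergence. It does not address the zeroes with $|p|>1$, or the Ginibre-like short range correlations suggested in [1].

## References

[1] D. Biswas and S. Sinha, *Distribution of Husimi zeroes in polygonal billiards*, arXiv:chao-dyn/9904047.

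[2] P. Leboeuf and A. Voros, J. Phys. A **23** (1990) 1765.

[3] J.-M. Tualle and A. Voros, Chaos, Solitons & Fractals **5** (1995) 1085.

[4] S. Nonnenmacher and A. Voros, *Chaotic eigenfunctions in phase space*, J. Stat. Phys. **92** (1998) 431.

[5] B. Shiffman and S. Zelditch, Commun. Math. Phys. **200** (1999) 661.

[6] S. Zelditch, *Complex zeros of real ergodic eigenfunctions*, arXiv:math/0505513.

[7] A. Hassell and S. Zelditch, *Quantum ergodicity of boundary values of eigenfunctions*, arXiv:math/0211140; N. Burq, arXiv:math/0301349.

[8] A. Bäcker, S. Fürstberger and R. Schubert, *Poincaré Husimi representation of eigenstates in quantum billiards*, arXiv:nlin/0307035.

[9] S. Kerckhoff, H. Masur and J. Smillie, Ann. of Math. **124** (1986) 293.

[10] OpenAI, *Ergodicity of triangular billiards with an irrational angle*, preprint (2026), github.com/openai/math.

[11] J. Marklof and Z. Rudnick, *Almost all eigenfunctions of a rational polygon are uniformly distributed*, arXiv:1111.3583.

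[12] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **92** (2004) 244102.

[13] A. Hassell, L. Hillairet and J. Marzuola, *Eigenfunction concentration for polygonal billiards*, arXiv:0805.3826.

[14] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[16] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque **95** (1982).

[17] A. S. Fokas, Proc. R. Soc. Lond. A **453** (1997) 1411.

[18] N. Burq and M. Zworski, *Bouncing ball modes and quantum chaos*, SIAM Review **47** (2005) 43.

[19] V. Guillemin and D. Kazhdan, Topology **19** (1980) 301.

[20] G. Forni and N. Moll, *Cohomological equation for geodesic flows on flat surfaces*, arXiv:2510.18128.

[21] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.

[22] H. Imanishi, J. Math. Kyoto Univ. **19** (1979) 285.
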